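\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The second critical value of a branching Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every irreducible Markov chain, the mean offspring at which the associated branching Markov chain becomes strongly recurrent. To each state $x$ we attach a local spectral radius $\lambda(x)$. The known threshold for recurrence is $1/\sup\lambda$, and we prove that the threshold for strong recurrence is $1/\inf\lambda$. A further criterion decides the critical case. We disprove M\"uller's conjectured formula for the threshold on graphs of bounded degree and give a corrected one. Another of his conjectures is shown to be true for bounded degrees and false in general. Finally, we characterize positive recurrence for all quasi-transitive chains. For a symmetric random walk on a group, when single offspring are possible, a recurrent branching random walk is positive recurrent if and only if its steps have finite entropy.
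\end{abstract}

\section{Introduction}

In a branching Markov chain (BMC) $(X,P,\mu)$, every particle at a state $x$ is replaced after one unit of time by a random number of children with law $\mu(x)$. The children then make independent steps of an irreducible Markov chain $(X,P)$. Write $\alpha(x)$ for the probability that the progeny of one particle at $x$ visits $x$ infinitely often. Following \cite{BP,GM,M}, the process is called transient if $\alpha\equiv0$, weakly recurrent if $0<\alpha<1$, and strongly recurrent if $\alpha\equiv1$. For constant mean offspring $m>1$, transience is equivalent to $m\le 1/\rho(P)$, where $\rho(P)$ is the spectral radius \cite{GM}.

Less is known about the boundary between the two recurrent phases. Menshikov and Volkov \cite{MV} characterized strong recurrence by a nonlinear functional inequality, which Bertacchi and Zucca \cite{BZ} extended to more general reproduction laws. M\"uller \cite{M} computed a second critical value in several special cases, among them quasi-transitive chains glued at a root \cite[Theorem 3.14]{M}. He gave upper and lower bounds for graphs and made three conjectures. The first, that a second critical value always exists, follows from Hutchcroft's comparison theorem \cite[Corollary 1.2]{H}; see \cite{BZ2} for an extension. That theorem does not identify the value. The other two conjectures propose spectral criteria on graphs. One of them is repeated by Benjamini and M\"uller \cite[Section 4.2]{BM}, who point out the lack of a good general criterion.

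Our main result, Theorem \ref{thm:main}, gives such a criterion. Let
\[
\lambda(x)=\sup\{t\geq 0:\ Pf\ge tf\text{ for some finitely supported $f$ with }0\le f\le f(x)=1\}.
\]
Then $\rho(P)=\sup_x\lambda(x)$, and the second critical value is the reciprocal of
\[
\rho_*(P)=\inf_x\lambda(x).
\]
No reversibility, homogeneity or local finiteness is needed. Dually, $\rho_*(P)$ is the infimum of the exponential rates $\limsup_n\P_x(\tau_A=n)^{1/n}$ of the hitting times of those nonempty sets $A$ that the Markov chain can avoid forever. Other generalized principal eigenvalues describe global survival, see Maillard and Tough \cite{MT}. They do not decide our question, since our processes never die out.

Section \ref{sec:pre} develops the descriptions of $\rho_*(P)$. The classification is proved in Subsection \ref{sub:gen}. Subsection \ref{sub:crit} gives a necessary and sufficient condition that covers the critical value and arbitrary state-dependent offspring distributions. In Subsection \ref{sub:graphs} we express $\rho_*$ on graphs of bounded degree through subgraphs, disprove Conjecture 3.28 of \cite{M}, and show that strong recurrence is not preserved by rough isometries. We also prove Conjecture 3.29 of \cite{M} for bounded degrees and refute it for locally finite graphs.

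Section \ref{sec:pos} treats positive recurrence. By \cite[Theorem 4.8]{M}, a recurrent branching random walk on $\Z$ with drift and bounded jumps is positive recurrent. Hitting times in random environment on $\Z^d$, again with bounded jumps, are studied in \cite{CP}. Theorem \ref{thm:pos} gives the exact condition for every moment of the return time, for all quasi-transitive chains and with no restriction on the jumps.

\section{Preliminaries}\label{sec:pre}

\subsection{Markov chains}

Throughout, $X$ is countably infinite, $P=(p(x,y))$ is an irreducible stochastic matrix on $X$, and $(X_n)$ is the Markov chain. We write $Pf(x)=\sum_yp(x,y)f(y)$ and $\rho(P)=\limsup_n p^{(n)}(x,y)^{1/n}$. For $Y\subset X$, the restriction of $P$ to $Y$ is $P_Y$. We use two standard facts, see \cite{W} or \cite[Section 2.1]{M}. First, $\rho(P)$ is the supremum of the Perron eigenvalues $\rho(P_Y)$ over finite irreducible $Y$. Second, an irreducible nonnegative matrix $Q$ has $\rho(Q)\le t$ if $Qh\le th$ for some finite $h>0$.

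For nonempty $A\subset X$ let $\tau_A=\inf\{n\ge0:X_n\in A\}$ and $\tau_A^+=\inf\{n\ge1:X_n\in A\}$. For $z>0$ put
\[
F(x,A|z)=\E_x[z^{\tau_A};\tau_A<\infty],\qquad U(x,A|z)=\E_x[z^{\tau_A^+};\tau_A^+<\infty].
\]
Then $U(\cdot,A|z)=zPF(\cdot,A|z)$. The function $F(\cdot,A|z)$ is the smallest $h:X\to[0,\infty]$ with $h\ge1$ on $A$ and $h\ge zPh$ off $A$, and it satisfies both with equality.

\begin{defn}\label{def:lambda}
A \emph{$t$-test function at $x$} is a finitely supported $f$ with $0\le f\le f(x)=1$ and $Pf\ge tf$. The \emph{local spectral radius} $\lambda(x)\in[0,1]$ is the supremum of all $t\ge0$ for which such a function exists. The \emph{lower spectral radius} is $\rho_*(P)=\inf_x\lambda(x)$.
\end{defn}

This is the Collatz--Wielandt formula with the location of the maximum prescribed. The extra constraint yields the following comparison.

\begin{lem}\label{lem:min}
Let $h:X\to(0,1]$, and suppose that there is a $t$-test function at $x$. Then there is a state $y$ with $Ph(y)\ge th(y)$ such that either $y=x$ or $h(y)<h(x)$.
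\end{lem}

\begin{proof}
Let $f$ be the test function and $c=\max f/h\ge 1/h(x)$. If $c=1/h(x)$, take $y=x$. Otherwise let $y$ be any maximizer, so that $h(y)=f(y)/c<h(x)$. In both cases $cPh(y)\ge Pf(y)\ge tf(y)=cth(y)$.
\end{proof}

It is classical that $1/\rho(P)=\max\{z:U(x,\{x\}|z)\le1\}$. Replacing $\{x\}$ by an arbitrary set containing $x$ gives $1/\lambda(x)$.

\begin{prop}\label{prop:dual}
For $x\in X$ and $z>0$, we have $z\lambda(x)\le1$ if and only if $U(x,A|z)\le1$ for some set $A\ni x$.
\end{prop}

\begin{proof}
Suppose that $x\in A$ and $U(x,A|z)\le1$. The function $h=\min\{1,F(\cdot,A|z)\}$ is positive, and $zPh\le h$ holds at $x$ and wherever $h<1=h(x)$. By Lemma \ref{lem:min}, a $t$-test function at $x$ can exist only if $t\le1/z$.

Suppose now that $U(x,A|z)>1$ for all $A\ni x$. Choose finite sets $B_n\uparrow X$ and positive numbers $z_n\uparrow z$ with $z_n<z$. Define $v_0=\one_{\{x\}}$ and
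\[
v_{n+1}(x)=1,\qquad v_{n+1}(y)=\one_{B_n}(y)\min\{1,z_nPv_n(y)\}\quad(y\ne x).
\]
These functions have finite support and, by induction, increase in $n$. Their limit satisfies $v=\min\{1,zPv\}$ off $x$. Put $A=\{v=1\}$. Then $x\in A$ and $v=zPv$ off $A$, so $v\ge F(\cdot,A|z)$ and
\[
zPv(x)\ge U(x,A|z)>1.
\]
Hence $z_nPv_n(x)\ge1$ for some $n$. Off $x$ we have $v_n\le v_{n+1}\le z_nPv_n$. Thus $v_n$ is a $(1/z_n)$-test function at $x$, and $\lambda(x)\ge1/z_n>1/z$.
\end{proof}

\begin{rem}
The limit $v$ is the value of an optimal stopping problem, and Proposition \ref{prop:dual} describes $\lambda(x)$ in the manner of a Gittins index \cite{Gi,KV}. A truncated recursion, and the set where the truncation is active, are also used by Hutchcroft \cite{H} to compare two offspring distributions.
\end{rem}

\begin{lem}\label{lem:h}
Let $z>1$.
\begin{enumerate}
\item[(i)] If $F(y,A|z)<1$ for some $y$ and some nonempty $A$, then $z\rho_*(P)\le1$.
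\item[(ii)] If $z\lambda(x)\le1$ for some $x$, then there is a set $A\ni x$ such that $h=\min\{1,F(\cdot,A|z)\}$ is not identically $1$. This function satisfies $h>0$, $h\ge\min\{1,zPh\}$ and $\inf h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For any nonempty $A$, the function $h=\min\{1,F(\cdot,A|z)\}$ is positive and satisfies $zPh\le h$ on $\{h<1\}$. If $h(y)<1$, Lemma \ref{lem:min} applied at $y$ gives $\lambda(y)\le1/z$. This proves (i).

For (ii), take $A$ from Proposition \ref{prop:dual}. Then $Ph(x)\le1/z$, so $h\not\equiv1$. Whenever $h(y)<1$, there is $y'$ with $p(y,y')>0$ and $h(y')\le h(y)/z$. Hence $\inf h=0$.
\end{proof}

\begin{prop}\label{prop:hit}
We have $\rho(P)=\sup_x\lambda(x)$ and, with $\inf\emptyset=1$,
\begin{equation}\label{eq:hit}
\rho_*(P)=\inf\Big\{\limsup_{n\to\infty}\P_x(\tau_A=n)^{1/n}:\ x\in X,\ \emptyset\ne A\subset X,\ \P_x(\tau_A=\infty)>0\Big\}.
\end{equation}
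\end{prop}

\begin{proof}
A $t$-test function $f$ at $x$ gives $t^n\le P^nf(x)\le\sum_{y:f(y)>0}p^{(n)}(x,y)$, so $\lambda(x)\le\rho(P)$. Conversely, normalize the Perron vector of a finite irreducible $P_Y$ to have maximum $1$, and extend it by zero. It is a $\rho(P_Y)$-test function at a point where the maximum is attained.

Denote the right side of \eqref{eq:hit} by $r$, and let $z>1$. If $z\rho_*(P)<1$, Lemma \ref{lem:h}(ii) gives $A$ and $y$ with $F(y,A|z)<1$. Then $\P_y(\tau_A=\infty)>0$ and $\P_y(\tau_A=n)\le z^{-n}$, so $zr\le1$.

If $zr<1$, there are $A$ and $x$ with $\P_x(\tau_A=\infty)>0$ and $F(x,A|z)<\infty$. By the Markov property,
\[
z^n\,\P_x(\tau_A=\infty)\inf_yF(y,A|z)\le z^n\,\E_x[F(X_n,A|z);\tau_A>n]\le F(x,A|z)
\]
for all $n$. So the infimum is zero, and $z\rho_*(P)\le1$ by Lemma \ref{lem:h}(i). Since $r$ and $\rho_*(P)$ both lie in $[0,1]$, they are equal.
\end{proof}

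\subsection{Branching Markov chains}

As in \cite{M}, the offspring distributions $\mu(x)=(\mu_k(x))_{k\ge1}$ give no mass to $0$ and have finite means $m(x)$. The process starts with one particle at time $0$. We use $\P_x$ for its law as well as for that of the Markov chain. For $s\in[0,1]$ set
\[
\Psi_x(s)=\sum_k\mu_k(x)s^k,\qquad \phi_x(s)=1-\Psi_x(1-s).
\]
The function $\phi_x$ is increasing and concave, with $\phi_x(0)=0$, $\phi_x(1)=1$, $\phi_x'(0)=m(x)$ and $\phi_x(s)\ge s$. We omit the subscript if $\mu$ is constant.

Fix an origin $o$. Almost surely, either every state is visited infinitely often or none is, see the proof of \cite[Lemma 2.10]{M}. So $\alpha(x)$ is also the probability under $\P_x$ that $o$ is visited infinitely often. Let $u(x)>0$ be the probability under $\P_x$ that $o$ is visited at some time $n\ge0$. Conditioning on the first generation gives
\begin{equation}\label{eq:fix}
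\alpha(x)=\phi_x(P\alpha(x))\quad(x\in X),\qquad u(x)=\phi_x(Pu(x))\quad(x\ne o).
\end{equation}
The next lemma is a familiar zero-one law, compare \cite[Lemma 3.4]{M}.

\begin{lem}\label{lem:01}
Strong recurrence is equivalent to $u\equiv1$, and also to $\inf u>0$.
\end{lem}

\begin{proof}
Since $\alpha\le u$, only the sufficiency of $\inf u>0$ needs proof. At each time $n\ge N$ some particle is alive. Given the process up to time $n$, a visit to $o$ at a time $\ge N$ therefore has probability at least $\inf u$. By L\'evy's zero-one law such a visit occurs almost surely, for every $N$.
\end{proof}

If the mean offspring is a constant $m$, then $F(x,A|m)$ is the expected number of particles that lie in $A$ and have no strict ancestor in $A$. It is thus an upper bound for the probability that the BMC ever visits $A$.

\section{Criteria for strong recurrence}\label{sec:strong}

\subsection{The classification}\label{sub:gen}

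The offspring distributions are \emph{uniformly integrable} if $\sup_x\sum_{k>K}k\mu_k(x)\to0$ as $K\to\infty$. This is automatic if they do not depend on $x$. By \cite[Example 3.1]{M}, without an assumption of this kind the mean does not determine strong recurrence. We read $1/0$ as $\infty$.

\begin{thm}\label{thm:main}
Let $(X,P,\mu)$ have constant mean offspring $m>1$ and uniformly integrable offspring distributions. Then the BMC is
\begin{enumerate}
\item[(i)] transient if $m\le1/\rho(P)$,
\item[(ii)] weakly recurrent if $1/\rho(P)<m<1/\rho_*(P)$,
\item[(iii)] strongly recurrent if $m>1/\rho_*(P)$.
\end{enumerate}
If $\inf_x\lambda(x)$ is attained, the BMC with $m=1/\rho_*(P)$ is not strongly recurrent.
\end{thm}

\begin{proof}
Part (i) and the recurrence in (ii) are the theorem of Gantert and M\"uller \cite{GM}.

Suppose that $m\lambda(x)\le1$ for some $x$. Lemma \ref{lem:h}(ii) gives $A\ni x$ and $y$ with $F(y,A|m)<1$. With positive probability the BMC started at $y$ never visits $A$, so it is not strongly recurrent. This proves (ii) and the last assertion.

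For (iii), fix $t$ with $1/m<t<\rho_*(P)$. For every $K$,
\[
\phi_y(s)=\sum_k\mu_k(y)\big(1-(1-s)^k\big)\ge s(1-s)^K\sum_{k\le K}k\mu_k(y).
\]
By uniform integrability there is $\delta\in(0,1)$ such that $\phi_y(s)>s/t$ for all $y$ and all $0<s\le\delta$. Let $x$ be a state with $u(x)<1$. Lemma \ref{lem:min} gives $y$ with $u(y)\le u(x)$ and $Pu(y)\ge tu(y)$. In particular $y\ne o$. If $Pu(y)\le\delta$, then \eqref{eq:fix} yields
\[
u(y)=\phi_y(Pu(y))>Pu(y)/t\ge u(y),
\]
which is impossible. Hence $u(x)\ge u(y)\ge Pu(y)>\delta$. So $\inf u\ge\delta$, and Lemma \ref{lem:01} applies.
\end{proof}

\begin{rem}
The means need not be constant. Define $\rho_*(M)$ as in Definition \ref{def:lambda} for the matrix $M=(m(x)p(x,y))$. Lemma \ref{lem:min} and Proposition \ref{prop:dual} hold for $M$ with the same proofs, if $F$ and $U$ are read as sums over weighted paths. If $\rho_*(M)<1$, they give $x\in A$ such that the expected number of first returns to $A$ from $x$ is less than $1$. So the BMC is not strongly recurrent. If $\rho_*(M)>t>1$ and the offspring distributions are uniformly integrable, then $\phi_y(s)>m(y)s/t$ for small $s>0$, uniformly in $y$. The proof of (iii) then gives strong recurrence.
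\end{rem}

\subsection{The critical value}\label{sub:crit}

If $\inf\lambda$ is not attained, the first-order behaviour of $\phi$ at $0$ no longer suffices in the above argument. We therefore write $\phi_x$ as an infimum of affine functions. For $a\ge0$ let
\[
\Lambda_x(a)=\max_{0\le s\le1}\{\phi_x(s)-as\}\ge0 .
\]
The next theorem is a dual form of the criterion in \cite{MV}. It involves only expectations along one trajectory of the Markov chain, and it holds for every BMC.

\begin{thm}\label{thm:exact}
A BMC $(X,P,\mu)$ fails to be strongly recurrent if and only if there are a state $x$ and a function $a:X\to[0,\infty)$ with $a(o)=0$ such that the products $\Pi_n=\prod_{j<n}a(X_j)$ satisfy
\begin{equation}\label{eq:exact}
\sum_{n\ge0}\E_x\big[\Pi_n\,\Lambda_{X_n}(a(X_n))\big]<\infty\qquad\text{and}\qquad\P_x\Big(\inf_n\Pi_n>0\Big)>0 .
\end{equation}
\end{thm}

\begin{proof}
Abbreviate $\Lambda(y)=\Lambda_y(a(y))$. Assume \eqref{eq:exact}, and let $h(y)\in[0,\infty]$ be the value of the series for the starting point $y$. With $0\cdot\infty=0$ we have $h=\Lambda+aPh$ and $h(o)=1$. The quantity $\E_x[\Pi_nh(X_n)]$ is a tail of the convergent series, so it tends to zero. Since $\inf_n\E_x\Pi_n>0$, there is a state $y$ with $h(y)<1$.

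Let $u_n$ be the probability of visiting $o$ by time $n$. Then $u_0\le h$. If $u_n\le h$, then off $o$
\[
u_{n+1}=\phi(Pu_n)\le\Lambda+aPu_n\le h .
\]
So $u(y)\le h(y)<1$, and the BMC is not strongly recurrent.

Conversely, suppose that $g=1-u$ is positive at some $x$. Put $a(o)=0$ and $a(y)=\phi_y'(Pu(y))$ for $y\ne o$. By concavity, the maximum defining $\Lambda(y)$ is attained at $s=Pu(y)$ for $y\neq o$. Hence $u=\Lambda+aPu$ on all of $X$. Iteration shows that the series in \eqref{eq:exact} is at most $u(x)$.

If $g(y)>0$, then $y\ne o$ and $g(y)=\Psi_y(Pg(y))$, and we put $c(y)=g(y)/Pg(y)$. Otherwise put $c(y)=0$. Since $\Psi_y$ is convex and vanishes at $0$, we have $\Psi_y(s)/s\le\min\{1,\Psi_y'(s)\}$. Therefore $c\le\min\{1,a\}$. From $g=cPg$ we get $g(x)\le\E_x\prod_{j<n}c(X_j)$ for all $n$. By monotone convergence the event
\begin{equation}\label{eq:event}
\Big\{\prod_{j\ge0}c(X_j)>0\Big\}
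\end{equation}
has positive probability, and on this event $\inf_n\Pi_n>0$.
\end{proof}

For finite variance the condition takes a simpler form. Given $\kappa:X\to[0,1]$, kill the Markov chain at time $n$ with probability $\kappa(X_n)$, and let $\zeta\in\{0,1,\dots,\infty\}$ be the killing time.

\begin{cor}\label{cor:kill}
Let $\mu$ be constant, with mean $m>1$ and finite variance. The BMC fails to be strongly recurrent if and only if there are $x\in X$ and $\kappa:X\to[0,1]$ with $\kappa(o)=1$ such that
\[
\P_x(\zeta=\infty)>0\qquad\text{and}\qquad\E_x[m^\zeta\kappa(X_\zeta);\zeta<\infty]<\infty .
\]
\end{cor}

\begin{proof}
There are constants $c_1\ge m$ and $c_2>0$ with $ms-c_1s^2\le\phi(s)\le ms-c_2s^2$ on $[0,1]$. Write $a=m(1-\kappa)$. Then
\[
\frac{m^2\kappa^2}{4c_1}\le\Lambda\le\frac{m^2\kappa^2}{4c_2},\qquad
\E_x[m^\zeta\kappa(X_\zeta);\zeta<\infty]=\sum_n\E_x[\Pi_n\kappa(X_n)^2].
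\]
So the two finiteness conditions are equivalent. If $\P_x(\zeta=\infty)>0$, then $\prod_j(1-\kappa(X_j))>0$ with positive probability, and \eqref{eq:exact} follows.

For the converse, take $a$ and $c$ from the preceding proof. Wherever $c>0$ we have $\kappa<1$ and
\[
\kappa\le\Psi''(1)Pu/m,\qquad 1-c\ge(1-\mu_1)Pu.
\]
The last bound comes from $\Psi(s)/s\le\mu_1+(1-\mu_1)s$. On the event \eqref{eq:event} we thus have $\sum_j\kappa(X_j)<\infty$ and $\prod_j(1-\kappa(X_j))>0$. Hence $\P_x(\zeta=\infty)>0$.
\end{proof}

The choice $\kappa=\one_A$ leads back to \eqref{eq:hit}. In the gluing construction of \cite[Theorem 3.14]{M}, the critical process is strongly recurrent whenever the relevant infimum is not attained. In general both types occur.

\begin{ex}
Let $X=\{0,1,\dots\}$, $\beta>1$ and $\eps_n=\frac1{10}e^{-\beta^n}$. From $n$, the chain stays with probability $\frac12+\eps_n$, jumps to $0$ with probability $\eps_n^2$, and otherwise moves to $n+1$. The test function $\one_{\{n\}}$ shows that $\lambda(n)>\frac12$. For $1<z<2$ there is $\delta\in(0,1)$ with $z(\frac12+\eps_n)\le1-\delta$ for large $n$. Hence $F(N,\{0\}|z)\le\sum_{n\ge N}2\delta^{-n}\eps_n^2<1$ for large $N$. So $\rho_*(P)=\frac12$, and the infimum is not attained. We claim that the critical BMC with $\mu_2=1$ is strongly recurrent if and only if $\beta<2$.

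Let $\beta<2$. We have $\alpha>0$ because $\rho(P)>\frac12$. From $\alpha=2P\alpha-(P\alpha)^2$ and $P\alpha\le\alpha$ we obtain
\[
\alpha(n)^2\ge2\eps_n\alpha(n)+\alpha(n+1)/2.
\]
Thus $\alpha(n)\ge2\eps_n$ and $(2\alpha(n))^2\ge2\alpha(n+1)$. It follows that $2\alpha(n)\ge(4\eps_{n+j})^{2^{-j}}\to1$ as $j\to\infty$. Lemma \ref{lem:01} gives strong recurrence.

Let $\beta\ge2$. Take $o=0$, $x=1$, and $\kappa(n)=4e^{-2^n}$ for $n\ge1$. The killed chain escapes to infinity with positive probability, since $\sum_n(\kappa(n)+\eps_n^2)<\infty$ and its holding times have bounded means. With $a=2(1-\kappa)$ we have $a(n)p(n,n)\le1-\kappa(n)/2$ and $a(n)p(n,n+1)\le1$. Therefore
\[
\E_1[2^\zeta\kappa(X_\zeta);\zeta<\infty]\le\sum_{n\ge1}\big(\kappa(n)^2+2\eps_n^2\big)\prod_{i=1}^n\frac2{\kappa(i)}\le17\sum_{n\ge1}2^{-n}<\infty .
\]
By Corollary \ref{cor:kill} the BMC is not strongly recurrent.
\end{ex}

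\subsection{Simple random walks on graphs}\label{sub:graphs}

In this subsection $P$ is the simple random walk (SRW) on an infinite, connected, locally finite graph $G$, and $\mu$ is constant with $m>1$. We speak of a branching random walk (BRW) and write $\rho_*(G)$ for $\rho_*(P)$. By a \emph{subgraph} $Y$ we mean an infinite connected induced subgraph. Its boundary $\partial Y$ consists of the vertices of $Y$ that have a neighbour outside $Y$. The SRW on $Y$ has transition matrix $Q_Y$ and spectral radius $\rho(Y)$.

For bounded degrees, \cite[Lemma 3.17 and Proposition 3.20]{M} place the second critical value between $1/\widetilde\rho(G)$ and $1/\check\rho(G)$, where
\[
\widetilde\rho(G)=\inf_{|\partial Y|<\infty}\rho(Y),\qquad\check\rho(G)=\limsup_{n\to\infty}\inf_x\rho(P_{B_n(x)})
\]
and $B_n(x)$ is the ball of radius $n$. Conjecture 3.28 of \cite{M} asserts that it equals $1/\widetilde\rho(G)$. The version in \cite{BM} has $\rho(P_Y)$ in place of $\rho(Y)$.

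If $\partial Y$ is finite and nonempty, $\rho(Y)$ is the exponential rate of the probability of being in $\partial Y$ at time $n$. The correct formula uses this rate for all boundaries, finite or not.

\begin{thm}\label{thm:graph}
If $G$ has bounded degrees, then
\[
\rho_*(G)=\inf_{Y\ne G}\ \limsup_{n\to\infty}\,Q_Y^n(x,\partial Y)^{1/n},
\]
where $x\in Y$ is arbitrary.
\end{thm}

\begin{proof}
Both sides lie in $[0,1]$. Let $z>1$, and suppose first that the upper limit is less than $1/z$ for some $Y$. Then $g=\sum_nz^nQ_Y^n(\cdot,\partial Y)$ is finite and $Q_Yg\le g/z$, so $\inf g=0$. The walks on $Y$ and $G$ agree until they reach $\partial Y$. Hence $F(\cdot,\partial Y|z)\le g$ on $Y$, and Lemma \ref{lem:h}(i) gives $\rho_*(G)\le1/z$.

Suppose next that $z\rho_*(G)<1$. Take $h$ from Lemma \ref{lem:h}(ii), and let $Y$ be a component of $\{h<1\}$. Each vertex of $Y$ has a neighbour with a smaller value of $h$, so $Y$ is infinite. Let $d(x)$ be the fraction of the neighbours of $x\in Y$ that lie outside $Y$. At these neighbours $h=1$. So on $Y$,
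\[
Ph=(1-d)Q_Yh+d .
\]
In particular $Q_Yh\le Ph\le1/z$. If $D$ bounds the degrees, we get
\[
h\ge zPh=zQ_Yh+zd(1-Q_Yh)\ge zQ_Yh+\frac{z-1}D\one_{\partial Y}.
\]
Iteration gives $\sum_nz^nQ_Y^n(x,\partial Y)\le D/(z-1)$, so the upper limit is at most $1/z$.
\end{proof}

Our examples are built by attaching a ray, that is, a one-sided infinite path, to each vertex of a set.

\begin{lem}\label{lem:rays}
Let $G_0$ be an infinite connected graph with bounded degrees and SRW $P_0$. Let $G$ be obtained by attaching a ray to each vertex of a nonempty set $S\subset G_0$, and let $z>1$.
\begin{enumerate}
\item[(i)] If some finite function $g\ge\one_S$ on $G_0$ satisfies $zP_0g\le g$, then $z\rho_*(G)\le1$.
\item[(ii)] If $z\rho_*(G)<1$, there is $h_0:G_0\to(0,1]$ with $h_0=1$ on $S$, $\inf h_0=0$ and $h_0\ge\min\{1,zP_0h_0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $\inf g=0$. The two walks agree until they hit $S$, so $F(\cdot,S|z)\le g$ on $G_0$. Now apply Lemma \ref{lem:h}(i).

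For (ii), take $h$ from Lemma \ref{lem:h}(ii). A segment $I$ of $L$ vertices of degree two has $\rho(P_I)=\cos(\pi/(L+1))$. Fix $L$ so that this exceeds $1/z$. Then $h=1$ somewhere on each such segment, since otherwise $zP_Ih\le h$ on $I$. Moreover $Ph\le h$, so the values of $h$ at neighbours differ by a factor of at most $D$, the maximal degree of $G$. Hence $h\ge D^{-L}$ on $S$ and on the rays. The restriction of $\min\{1,D^Lh\}$ to $G_0$ has the required properties.
\end{proof}

\begin{thm}\label{thm:counter}
For each $\theta\in(\frac12,1)$ there is a tree $G_\theta$ of maximal degree $4$ with
\[
\check\rho(G_\theta)\le\frac{2\sqrt2}3<\rho_*(G_\theta)=\frac{2^\theta+2^{1-\theta}}3<1,
\]
and with $\rho(Y)=\rho(P_Y)=1$ for every subgraph $Y$ with finite boundary. In particular, both versions of Conjecture 3.28 of \cite{M} are false.
\end{thm}

\begin{proof}
Let $\T$ be the $3$-regular tree with root $o$. For every $v\ne o$ choose a descendant $v^*$ at level $\lceil|v|/\theta\rceil$. Let $S$ be the set of all $v^*$, and attach a ray to each vertex of $S$. A subgraph with finite boundary contains an infinite component of the complement of a ball, and hence all but finitely many vertices of one of the rays. This gives $\rho(Y)=\rho(P_Y)=1$.

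For $r\in(\frac12,\frac1{\sqrt2})$ put $z=z(r)=3r/(1+2r^2)$. This is an increasing function of $r$, it exceeds $1$, and $1/z(2^{-\theta})=(2^\theta+2^{1-\theta})/3$. For the SRW $P_0$ on $\T$ we have $F_\T(x,\{y\}|z)=r^{d(x,y)}$, see \cite[Lemma 1.24]{W}. This function of $x$ satisfies $zP_0f\le f$ everywhere.

Let $r<2^{-\theta}$. Then $g=\sum_{s\in S}r^{d(\cdot,s)}$ is finite, because $g(o)\le3\sum_n2^nr^{n/\theta}<\infty$. Lemma \ref{lem:rays}(i) gives $\rho_*(G_\theta)\le1/z(r)$. Since $\inf g=0$, there are arbitrarily large balls in $\T$ that miss $S$. So $\check\rho(G_\theta)\le\rho(\T)=2\sqrt2/3$.

Let $r>2^{-\theta}$, and assume that $z\rho_*(G_\theta)<1$. Take $h_0$ from Lemma \ref{lem:rays}(ii), and let $A=\{h_0=1\}\supset S$. For $s\in S$,
\[
h_0\ge F_\T(\cdot,A|z)\ge F_\T(\cdot,\{s\}|z).
\]
The second inequality follows from the Markov property at $\tau_A$, as $F_\T(\cdot,\{s\}|z)\le1$. Thus $a_n=\min_{|v|=n}h_0(v)$ satisfies, for $n\ge1$,
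\begin{equation}\label{eq:an}
a_n\ge r^{n(1/\theta-1)+1},\qquad a_n\ge\min\{1,z(a_{n-1}+2a_{n+1})/3\}.
\end{equation}
The second bound implies $a_{n+1}-a_n\le(a_n-a_{n-1})/2$. Since $\inf a_n=0$, the sequence is eventually strictly decreasing, and in particular less than $1$. For large $n$, that bound then reads
\[
a_{n+1}-ra_n\le\frac1{2r}(a_n-ra_{n-1}).
\]
As $r<1/(2r)$, we conclude that $a_n=O((2r)^{-n})$. This contradicts the first bound in \eqref{eq:an}, because $r^{1/\theta}>\frac12$. So $\rho_*(G_\theta)\ge1/z(r)$. Let $r\to2^{-\theta}$ from both sides.
\end{proof}

No condition on the coarse geometry of the graph can take the place of the conjecture. To show this we change edge lengths so as to make two harmonic measures singular, a device known from the instability of the Liouville property \cite{L,B}.

\begin{prop}
There are roughly isometric trees $G$ and $G'$ of bounded degree with $\rho_*(G)=1$ and $\rho_*(G')<1$. Thus every BRW with $m>1$ is strongly recurrent on $G$, while this fails on $G'$ for $m$ close to $1$.
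\end{prop}

\begin{proof}
Let $G_0$ be the tree of finite binary words, rooted at the empty word $o$. Let $S$ be the set of words with equally many zeros and ones. Obtain $G_0'$ by replacing each edge $\{w,w1\}$ by a path of length $4$. Attaching rays at $S$ gives $G$ and $G'$.

The SRW on $G_0$ started at $o$ converges to a uniformly distributed infinite word and visits all its prefixes. Almost surely infinitely many of these lie in $S$. By irreducibility, $S$ is hit almost surely from every vertex. A function $h_0$ as in Lemma \ref{lem:rays}(ii) would be superharmonic and equal to $1$ on $S$, hence identically $1$. So $\rho_*(G)=1$.

The tree $G_0'$ is nonamenable, so $\rho(G_0')<1$, see \cite[Section 10]{W}. On $G_0'$, the functions $r_i(z)=F(wi,\{w\}|z)$, $i=0,1$, do not depend on $w$ and are continuous near $z=1$. The resistance $R$ from a word to infinity through its descendants solves $1/R=1/(1+R)+1/(4+R)$, so $R=2$. Hence $r_0(1)=\frac23$ and $r_1(1)=\frac13$. Fix $z\in(1,1/\rho(G_0'))$ with $4r_0(z)r_1(z)<1$. By reversibility, the Green function $\mathcal G(x,y)=\sum_np^{(n)}(x,y)z^n$ of $G_0'$ satisfies
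\[
\sum_{s\in S}\mathcal G(o,s)\le\frac32\sum_{s\in S}\mathcal G(s,o)=\frac32\,\mathcal G(o,o)\sum_{n\ge0}\binom{2n}n\big(r_0(z)r_1(z)\big)^n<\infty .
\]
Apply Lemma \ref{lem:rays}(i) to $g=\sum_{s\in S}\mathcal G(\cdot,s)$.
\end{proof}

We turn to the last conjecture of \cite{M}. As in \cite[Lemma 3.4 and Remark 3.5]{M}, a set is recurrent for a BRW if it is almost surely visited infinitely often; otherwise we call it transient. Let $\widetilde\rho(G,m)$ be the infimum of $\rho(Y)$ over all $Y$ whose boundary is transient for the BRW on $Y$. Conjecture 3.29 of \cite{M} states that $m>1/\widetilde\rho(G,m)$ implies strong recurrence.

\begin{thm}
This conjecture holds for all graphs with bounded degrees. It fails for some locally finite graph.
\end{thm}

\begin{proof}
Let the degrees be at most $D$, and suppose that the BRW is not strongly recurrent. Fix $\eps\in(0,1)$. By Lemma \ref{lem:01} there is $x$ with $u(x)<\eps/D$. Let $Y$ be the component of $\{u<\eps\}$ that contains $x$. On $Y$ we have $Pu\le u<\eps$, and so by concavity
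\[
u=\phi(Pu)\ge\frac{\phi(\eps)}\eps Pu .
\]
Since $\phi(\eps)>\eps$, every vertex of $Y$ has a neighbour with a smaller value of $u$, and $Y$ is infinite. The neighbours outside $Y$ carry larger values of $u$ than those inside, so $Q_Yu\le Pu$. Consequently $\rho(Y)\le\eps/\phi(\eps)$.

On $\partial Y$ we have $u\ge Pu\ge\eps/D$. The BRW on $G$ started at $x$ therefore visits $\partial Y$ with probability at most $Du(x)/\eps<1$. Until such a visit it agrees with the BRW on $Y$, so $\partial Y$ is transient. Letting $\eps\to0$ gives $\widetilde\rho(G,m)\le1/m$, as required.

For the counterexample, take the rooted tree in which each vertex at level $n\ge0$ has $20^{n+1}$ children. To each vertex attach a triangle, using two new vertices. Let $\mu_3=1$ and start at the root. The probability that some particle ever makes a step other than to a child in the tree is at most
\[
\sum_{n\ge0}3^{n+1}\cdot\frac3{20^{n+1}}=\frac9{17}.
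\]
So the BRW is not strongly recurrent. On the other hand, if $\partial Y$ is transient, then $Y\ne\partial Y$. Thus $Y$ contains a vertex together with all its neighbours, and hence one of the triangles. It then has two adjacent vertices of degree two, so $\rho(Y)\ge\frac12$. This gives $1/\widetilde\rho(G,3)\le2<3$.
\end{proof}

\begin{rem}
One could instead require $\partial Y$ to be visited only finitely often almost surely. The counterexample is unaffected. For bounded degrees the implication still holds for all $m\ne1/\rho_*(G)$. Indeed, for $m<1/\rho_*(G)$, Theorem \ref{thm:graph} gives a subgraph $Y$ with $\rho(Y)<1/m$ and a finite expected number of visits to $\partial Y$.
\end{rem}

\section{Positive recurrence}\label{sec:pos}

In this section $\mu$ is constant with mean $m>1$, and
\[
b=\min\{k:\mu_k>0\}.
\]
Let $T_x$ be the first time $n\ge1$ at which some particle is at $x$. A recurrent BMC is \emph{positive recurrent} if $\E_xT_x<\infty$ for all $x$ \cite[Definition 4.1]{M}. We call $(X,P)$ \emph{quasi-transitive} if the bijections of $X$ that preserve $P$ act with finitely many orbits. Local finiteness is not assumed.

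The time the BMC needs to travel from $y$ to $x$ turns out to be of the order of
\[
\ell(y,x)=\min_{n\ge0}\{n-\log p^{(n)}(y,x)\},
\]
a relative of the Green metric \cite{BHM}. It is finite, vanishes for $y=x$, and satisfies $\ell(y',x)\le\ell(y',y)+\ell(y,x)$. The cost of undoing one step of the Markov chain has the tail
\[
q_x(s)=\P_x\big(\ell(X_1,x)>s\big).
\]

\begin{thm}\label{thm:pos}
Let $(X,P)$ be quasi-transitive, $m>1/\rho(P)$ and $r>0$. Then $\E_xT_x^r<\infty$ for all $x$ if and only if
\begin{equation}\label{eq:mom}
\int_0^\infty s^{r-1}q_x(s)^b\,ds<\infty\quad\text{for all }x .
\end{equation}
In particular, the BMC is positive recurrent if and only if \eqref{eq:mom} holds with $r=1$. If every row of $P$ has finite support, then $T_x$ has an exponential moment.
\end{thm}

The proof rests on two lemmas. They do not need any symmetry, only the assumption
\begin{equation}\label{eq:H}
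\inf_xm^kp^{(k)}(x,x)>1\quad\text{for some }k\ge1 .
\end{equation}

\begin{lem}\label{lem:travel}
Under \eqref{eq:H} there are $C,c>0$ such that $\P_y(T_x\le C\ell(y,x)+C)\ge c$ for all $x,y$.
\end{lem}

\begin{proof}
Start at $y$, and let $N$ be the number of particles at $y$ at time $k$. It is bounded by the size of generation $k$, which is integrable and whose law does not depend on $y$. So there are $K$ and $\gamma>1$ with $\E_y\min\{N,K\}\ge\gamma$ for all $y$. Keep at most $K$ of these particles, and repeat every $k$ steps. This gives a Galton--Watson process $(Z_j)$ of particles at $y$ with
\[
\E Z_j\ge\gamma^j,\qquad \operatorname{Var}Z_j\le\frac{K^2}{\gamma(\gamma-1)}(\E Z_j)^2 .
\]
By the Paley--Zygmund inequality, $\P(Z_j\ge\gamma^j/2)\ge c_1$ with $c_1>0$ independent of $j$ and $y$.

Write $\ell=\ell(y,x)$. Choose $n\le\ell$ with $p^{(n)}(y,x)\ge e^{-\ell}$, and put $j=\lfloor\ell/\log\gamma\rfloor+1$. With probability at least $c_1$ there are at least $e^\ell/2$ particles at $y$ at time $jk$. Follow one line of descent from each of them for $n$ steps. One of these lines ends at $x$ with conditional probability at least $1-e^{-1/2}$. Finally, $1\le jk+n\le C\ell+C$ for a suitable $C$.
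\end{proof}

\begin{lem}\label{lem:rec}
Assume \eqref{eq:H} and put $q=\sup_xq_x$. If $\int_0^\infty s^{r-1}q(s)^b\,ds<\infty$, then $\sup_x\E_xT_x^r<\infty$. If $q(s)=0$ for some $s$, then $\sup_x\P_x(T_x>t)$ decays exponentially.
\end{lem}

\begin{proof}
With $C$ from Lemma \ref{lem:travel}, define the nonincreasing function
\[
w(t)=\sup_{x,y}\P_y\big(T_x>C\ell(y,x)+t\big).
\]
Then $w(C)\le1-c$ and $\P_x(T_x>t)\le w(t)$.

Start at $y$ and consider one child, at position $y'$. Except with probability $q(s)$ we have $\ell(y',y)\le s$, and so $\ell(y',x)\le s+\ell(y,x)$. In that case, except with conditional probability $w(t)$, its progeny visits $x$ within $C\ell(y,x)+Cs+t$ further steps. The children behave independently. Setting $\Psi=1$ on $[1,\infty)$, we obtain
\begin{equation}\label{eq:w}
w(t+Cs+1)\le\Psi\big(w(t)+q(s)\big)\qquad(s,t\ge0).
\end{equation}
Under either hypothesis $q(s)\to0$, so $w(\infty)\le\Psi(w(\infty))$. Since $w(\infty)<1$ and $\Psi(v)<v$ on $(0,1)$, it follows that $w(\infty)=0$.

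There is $\vartheta<1$ such that, for all small $v,v'\ge0$,
\[
\Psi(v+v')\le\vartheta v+(2v')^b .
\]
For $b=1$ this follows from $\Psi'(0)=\mu_1<1$. For $b\ge2$ it follows from $\Psi(v+v')\le(2v)^b+(2v')^b$. If $q(s)=0$, then \eqref{eq:w} gives $w(t+Cs+1)\le\vartheta w(t)$ for large $t$, which proves the second claim.

For the first claim, choose $\sigma>1$ with $\vartheta\sigma^r<1$ and put $\eps=(\sigma-1)/(2C)$. Taking $s=\eps t$ in \eqref{eq:w}, we find for all large $t$ that
\[
w(\sigma t)\le\vartheta w(t)+2^bq(\eps t)^b .
\]
Multiply by $t^{r-1}$ and integrate up to $R$. For $I(R)=\int_0^Rt^{r-1}w(t)\,dt$ this yields
\[
\sigma^{-r}I(R)\le\sigma^{-r}I(\sigma R)\le\vartheta I(R)+C',
\]
with $C'<\infty$ independent of $R$. Since $\vartheta<\sigma^{-r}$, the function $I$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The quantities $p^{(k)}(x,x)$ and $q_x$ depend only on the orbit of $x$. As $m\rho(P)>1$, each orbit has some $k$ with $m^kp^{(k)}(x,x)>1$. A common multiple of these integers satisfies \eqref{eq:H}. Moreover $q$ is the maximum of finitely many $q_x$. Lemma \ref{lem:rec} therefore gives the sufficiency of \eqref{eq:mom} and the last assertion.

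For necessity, put $L=3+\log m$ and let $n\ge1$. If $\ell(y,x)>Ln$, then $p^{(j)}(y,x)\le e^{j-Ln}$ for all $j$. The BMC started at $y$ then visits $x$ at one of the times $0,\dots,n$ with probability at most
\[
\sum_{j=0}^nm^je^{j-Ln}\le(n+1)e^{-2n}\le\tfrac12 .
\]
Restricting to the event that the initial particle has $b$ children, we obtain
\[
\P_x(T_x>n)\ge\mu_b\,2^{-b}q_x(Ln)^b .
\]
So $\E_xT_x^r<\infty$ implies \eqref{eq:mom}.
\end{proof}

\subsection{Random walks on groups}

Let $X$ be a countable group with identity $o$, and let $p(x,y)=\nu(x^{-1}y)$ be irreducible. Let $\xi_1,\dots,\xi_b$ be independent with law $\nu$. For $r=1$, condition \eqref{eq:mom} says that $\E\min_i\ell(\xi_i,o)<\infty$.

\begin{cor}\label{cor:groups}
Let $m>1/\rho(P)$.
\begin{enumerate}
\item[(i)] If $X$ is finitely generated and $\nu$ has a finite first moment for the word length, the BRW is positive recurrent.
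\item[(ii)] If $\nu$ is symmetric, the BRW is positive recurrent if and only if
\[
\E\min_{i\le b}\log\frac1{\nu(\xi_i)}<\infty .
\]
For $\mu_1>0$ this means that $\nu$ has finite entropy.
\end{enumerate}
\end{cor}

\begin{proof}
By invariance and the triangle inequality, $\ell(y,o)$ is at most a constant times the word length of $y$. This proves (i).

For symmetric $\nu$ we have $\ell(y,o)\le1-\log\nu(y)$, so the condition in (ii) is sufficient. Conversely, $\ell(y,o)\le n$ implies $p^{(j)}(y,o)\ge e^{j-n}$ for some $j\le n$. Since $\sum_yp^{(j)}(y,o)=1$, there are at most $\sum_{j=0}^ne^{n-j}\le2e^n$ such $y$. Hence
\[
\P\big(\nu(\xi_1)<e^{-2n}\big)\le q_o(n)+2e^{-n}.
\]
Taking $b$-th powers and summing over $n$ proves necessity.
\end{proof}

\begin{ex}
On $\Z$, let $\nu(n)$ be proportional to $1/(|n|\log^2|n|)$ for $|n|\ge2$ and zero otherwise. The walk is transitive and symmetric on an amenable group, so $\rho_*(P)=\rho(P)=1$. Every BRW with $m>1$ is therefore strongly recurrent. The probability that $\log(1/\nu(\xi_1))$ exceeds $s$ is of order $1/s$. By Corollary \ref{cor:groups}, the BRW is positive recurrent if and only if $\mu_1=0$. Thus the dichotomy between transience and positive recurrence on $\Z$ does not extend to all step distributions, and positive recurrence has no critical value in terms of the mean offspring alone.
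\end{ex}

\end{document}
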